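\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Winfi}{\cW_{1+\infty}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\by}{{\mathbf y}}
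\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\Gr}{{\mathbf{Gr}}}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\smallsetminus}
\newcommand{\RG}{R\Gamma_{\mathrm{dR}}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[$\cW$-algebras and theta functions of local systems]{$\cW$-algebras of the ad\`elic Grassmannian and theta functions of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nevins obtained $\Winfi(\gl_n)$ from the formal neighborhood of the unit in the ad\`elic Grassmannian of the trivial $\D$-bundle. We extend their theorem to all $\D$-bundles and, at a positive integer level $k$, to the entire Grassmannian, whose index zero part yields the simple quotient. In genus at least two we prove that the conformal blocks of this quotient are dual to theta functions on the stack of rank $k$ local systems. For $n=1$ this describes the conformal blocks of $\cW(\gl_k)$ at central charge $k$.
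\end{abstract}

\maketitle

\section{Introduction}
A Kac-Moody algebra sees the moduli of bundles on a curve in two ways. Its universal vertex algebra consists of delta functions at one point of the affine Grassmannian, and its conformal blocks are formal functions on the moduli space. At a positive integer level, its simple quotient consists of distributions on the whole Grassmannian. The conformal blocks are then global theta functions, which obey a strange duality exchanging rank and level.

Ben-Zvi and Nevins \cite{BN} established the first half of this picture for $\Winfi$. To a $\D$-bundle $P$ on a smooth complex curve $X$ they attached a factorization space $\Gr_P$, a form of Wilson's ad\`elic Grassmannian \cite{W}, and chiral algebras $\delta_P^c$ of level $c$ delta functions along its unit section. Their main result \cite[Theorem 4.2]{BN} is an isomorphism $\delta_{\D^n}^c\cong\Winfi^c(\gl_n)$. They asked about $\delta_P$ when $P$ is not locally free \cite[Remark 3.6]{BN}, and hoped that their geometry would shed light on the nonlinear algebras $\cW_k$ \cite[Section 5.4]{BN}.

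In this paper we remove the restriction on $P$ and supply the second half of the picture. Let $\Winfi^c(P)$ be the level $c$ chiral envelope of the Tate extension of the Lie* algebra $\gl(P)$. For an integer $k\geq1$, let $\cF_{P\ot\C^k}$ be the chiral algebra of free fermions with values in $P\ot\C^k$, and put
\[
\cW_k(P)=(\cF_{P\ot\C^k})^{GL_k}.
\]
In Section \ref{factorization} we define the chiral algebra $\Delta^k_P$ of level $k$ distributions on all of $\Gr_P$. In Section \ref{W} we prove:

\begin{thm}[See Theorem \ref{comparison}]\label{intro local}
Let $P$ be any $\D$-bundle on $X$. For every $c\in\C$ there is an isomorphism of chiral algebras $\delta^c_P\cong\Winfi^c(P)$. For every integer $k\geq 1$ there is an isomorphism $\Delta^k_P\cong(\cF_{P\ot\C^k})^{SL_k}$. The image of $\delta_P^k\to\Delta_P^k$ is the summand of index zero, and this is the simple chiral algebra $\cW_k(P)$.
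\end{thm}

\noindent
The theorem of \cite{BN} is the first assertion for $P=\D^n$. Our main result computes the conformal blocks of $\cW_k(P)$. Suppose that $X$ is projective, and let $\Loc_k$ be the stack of rank $k$ bundles with connection on $X$. It carries the line bundle $\Theta_P$ with fiber $\det\RG(X,P\ot E)^{-1}$ at $E$. If the de Rham Euler characteristic $\chi(P)$ is zero, each point $M$ of index zero in $\Gr_P$ over $x\in X$ gives, up to a scalar, a section $\theta_M$ of $\Theta_P$. It vanishes exactly where $M\ot E$ has de Rham cohomology.

\begin{thm}[See Theorem \ref{duality}]\label{intro global}
Let $X$ be projective of genus at least two, let $P$ be a $\D$-bundle of any rank with $\chi(P)=0$, and let $k\geq1$. Sending evaluation at $M$ to $\theta_M$ defines an isomorphism
\[
H_0\big(X,\cW_k(P)\big)\xrightarrow{\ \sim\ }\Gamma(\Loc_k,\Theta_P)
\]
from the coinvariants of $\cW_k(P)$ to the theta functions on $\Loc_k$.
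\end{thm}

\noindent
This is a strange duality between $\D$-bundles of rank $n$ at level $k$ and local systems of rank $k$ at level $n$. For $n=1$ it gives a geometric description of all conformal blocks of the nonlinear algebra $\cW(\gl_k)$ at central charge $k$ (Section \ref{W-geometry}).

We now describe the relation to earlier work. Our proof of the first assertion of Theorem \ref{intro local} adapts that of \cite{BN}, which follows \cite{Ga}. The construction of $\Delta_P^k$ is modeled on that of the integrable quotient of a Kac-Moody algebra (see \cite{BD2,Ro}), and over a single point its calculation is the Borel-Weil theorem. The identification of the simple quotient of $\Winfi^k$ with fermionic invariants and with $\cW(\gl_k)$ is due to Frenkel, Kac, Radul and Wang \cite{FKRW}.

It is known that fermions twisted by a local system produce conformal blocks for $\cW$-algebras; see \cite{ILT,GM} for the relation to isomonodromy and \cite{BB} for a related map from connections to opers. The content of Theorem \ref{intro global} is that the resulting map is bijective, which to our knowledge is new even for $n=1$. The proof uses the strange duality for vector bundles of Belkale and Marian-Oprea \cite{Be,MO}, in the parabolic form of Oudompheng \cite{Ou}; the fermionic view of that duality goes back to \cite{NT}. We pass from bundles to connections by filtering by degree in the connection. The graded pieces are treated by the Cousin method that Frenkel and Teleman used for cohomology vanishing on the stack of Higgs bundles (\cite{FT} and \cite[Appendix A]{HL}), which rests on \cite{T,FGT}.

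\section{$\D$-bundles}\label{D-bundles}
This section describes families of modifications of a $\D$-bundle by lattices, extending the Cannings-Holland description \cite{CH}, and recalls the Fock space of a lattice. Throughout, $X$ is a smooth connected complex curve, and $h(N)=N\ot_\D\cO$ for a right $\D$-module $N$. Determinant lines and Fock spaces are graded, and the sign rule is understood.

\begin{defn}[\cite{BN}]
A {\em $\D$-bundle} is a coherent right $\D$-module that is locally projective. Let $P$ be one, and let $I$ be a finite set. For $S=\Spec R$ of finite type, an $S$-point of $\Gr_P^I$ consists of a map $S\to X^I$, with divisor $D\subset X\times S$, and a coherent $\D_{X\times S/S}$-submodule $M\subset P_S(*D)$ whose quotient is $S$-flat and supported on $D$.
\end{defn}

Over a dense open set $P$ is isomorphic to $\D^n$. We always assume that the rank $n$ is positive.

\subsection{Lattices}\label{lattices}
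Working locally, we suppose that $X$ is affine with an \'etale coordinate $z$, and that $P=e\D^\ell$ for an idempotent matrix $e$ of differential operators. Let $\wh\cO_D$ be the ring of functions on the completion of $X\times S$ along $D$, and let $\cK_D=\wh\cO_D(*D)$. Put
\[
T=P\ot_\D\cK_D=e\cK_D^\ell,\qquad L=P\ot_\D\wh\cO_D=e\wh\cO_D^\ell .
\]
For $S=X^I$, both $T/L$ and the continuous dual of $L$ are projective $R$-modules of countably infinite rank. They are therefore free \cite{Ba}, and
\begin{equation}\label{trivial}
(T,L)\cong\big(R((t)),R[[t]]\big).
\end{equation}
A {\em lattice} in $T$ is the preimage of a subbundle of some $t^{-a}R[[t]]/t^aR[[t]]$. This notion is independent of \eqref{trivial}. The lattices form an increasing union of Grassmannian bundles over $X^I$, whose components are labeled by the index relative to $L$. To a point $M$ of $\Gr^I_P$ we attach
\[
L(M)=\ker\big(T\to h(P_S(*D)/M)\big).
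\]

\begin{lemma}\label{lattice lemma}
The map $M\mapsto L(M)$ embeds $\Gr_P^I$ in the Grassmannian of lattices, as a filtered union of closed subschemes that are projective over $X^I$. It is an isomorphism when $|I|=1$.
\end{lemma}

\begin{proof}
Consider $h$ as a functor from right $\D_{X\times S/S}$-modules supported on $D$ to $R$-modules, so that $h(N)=N/N\partial_z$. If $u\partial_z=0$, the annihilator of $u$ in $\cO(X\times S)$ is stable under $\partial_z$ and contains some $\cO(-aD)$, so it is the unit ideal. Thus $h$ is exact. If $h(N)=0$, then $\partial_z$ is bijective on $\operatorname{Tor}_i^R(N,\C(s))$ for every $i$ and every point $s\in S$. These modules vanish by Kashiwara's lemma, so $N=0$. Thus $h$ is faithful. Since $h$ commutes with tensor products over $R$, it also preserves and reflects $R$-flatness.

By residue duality, the right adjoint of $h$ is $J\mapsto J\ot_R\Omega$, where $\Omega=\omega_{X\times S/S}(*D)/\omega_{X\times S/S}$. The Barr-Beck theorem now identifies our category with comodules over the flat $R$-coalgebra $C=h(\Omega)$.

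Suppose first that $P=\D^\ell$. Every $M$ lies between $\cO(-aD)^\ell\ot\D$ and $\cO(aD)^\ell\ot\D$ for some $a$ \cite[Lemma 3.2]{BN}. Such $M$ therefore correspond to subbundles $B$ of $A=(\cO(aD)/\cO(-aD))^\ell$ for which the coaction $B\to (A/B)\ot C$ is zero. Over $X^I$, write $C$ as a filtered colimit of finite free modules $C_\alpha$, and lift the coaction on $A$ to one of them. The condition is that $B\to(A/B)\ot C_\alpha$ vanish for some $\alpha$, and for each $\alpha$ this is a closed condition. If $|I|=1$, then $C=R$ and there is no condition.

In general, $M\mapsto M\oplus(1-e)\D^\ell$ identifies $\Gr_P^I$ with the points $M'$ of $\Gr^I_{\D^\ell}$ lying between $(1-e)\D^\ell$ and $P_S(*D)\oplus(1-e)\D^\ell$. As $h$ is exact and faithful, this says that $L(M')$ is the sum of $(1-e)\wh\cO_D^\ell$ and a lattice in $T$. This is again a closed condition.
\end{proof}

\subsection{Fock spaces}
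The Fock space of $(T,L)$ is the limit over lattices $L'\subset L\subset L''$
\begin{equation}\label{fock}
F(T,L)=\varinjlim\ \Lambda(L''/L')\ot\det(L/L')^{-1}.
\end{equation}
It is the module over the Clifford algebra of $T\oplus T^*$ induced from a vacuum vector killed by $L\oplus L^\perp$, and it is graded by charge. For any lattice $B$, the vectors killed by $B\oplus B^\perp$ form the {\em Pl\"ucker line}
\[
\det(B:L)=\det(B/L')\ot\det(L/L')^{-1},
\]
whose charge is the index of $B$. There is a canonical isomorphism of Clifford modules
\begin{equation}\label{change}
F(T,L)=F(T,B)\ot\det(B:L).
\end{equation}

\section{Factorization}\label{factorization}
In Section \ref{plucker section} we map the determinant line on $\Gr_P$ to the free fermion algebra. In Section \ref{levels} we define the chiral algebras of distributions.

\subsection{The Pl\"ucker map}\label{plucker section}
The functor $\Gr_P^I$ and the modules $T$ and $L$ depend only on the support of $D$. So they carry connections along $X^I$ and are compatible with restriction to diagonals. They also decompose when $D$ is a disjoint union. This is the factorization structure of \cite[Proposition 3.3]{BN}, with unit section $M=P$. The lines $\det(L(M):L)$ form the factorization line bundle $\Det$ of \cite[Section 3.3]{BN}, trivialized along the unit.

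In the same way the modules $\cF^I_P=F(T,L)$ form a factorization algebra. Its chiral algebra $\cF_P$ is the chiral Clifford algebra generated by $P$ and the dual $\D$-bundle $P^\circ$ \cite[Section 3.8]{BD2}. Write $r:\Gr_P^I\to X^I$ for the projection. The Pl\"ucker lines of the lattices $L(M)\ot\C^k$ give maps
\begin{equation}\label{plucker}
\Det^k\longrightarrow r^*\cF^I_{P\ot\C^k},
\end{equation}
which by construction are horizontal and respect factorization.

\subsection{Distributions and levels}\label{levels}
Let $Z$ run over the closed subschemes of $\Gr_P^I$ that are proper over $X^I$. These exhaust $\Gr_P^I$ by Lemma \ref{lattice lemma}. With $\omega_Z$ the dualizing complex, put
\[
\Delta_P^{k,I}=\varinjlim_Z Rr_*(\omega_Z\ot\Det^k)[-|I|],\qquad \Delta_P^k=\Delta_P^{k,\{1\}}.
\]
The connection makes these into complexes of right $\D$-modules, as for the affine Grassmannian (\cite[Section 3.10]{BD2}, \cite[Section 7]{Ro}). By Serre duality, the fiber of $\Delta^k_P$ at $x$ is $\varinjlim R\Gamma(Z_x,\Det^{-k})^*$.

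Off the diagonal of $X^2$, the complex $\Delta_P^{k,\{1,2\}}$ is $\Delta_P^k\boxtimes\Delta_P^k$. Its local cohomology along the diagonal is the limit over those $Z$ which lie set-theoretically over the diagonal, and the connection identifies this with the $\D$-module direct image of $\Delta_P^k$. The boundary map is thus a chiral bracket on $\Delta_P^k$. Theorem \ref{comparison} will show that $\Delta_P^k$ is a sheaf and that this bracket makes it a chiral algebra.

If we keep only the $Z$ supported on the unit section, we get the algebra $\delta_P^k$ of \cite{BN}, together with a bracket-preserving map $\delta_P^k\to\Delta_P^k$. On such $Z$ the line bundle $\Det^c$ is defined for every $c\in\C$, and the same formula gives $\delta_P^c$.

\section{$\Winfi(P)$ and $\cW_k(P)$}\label{W}
We first define the $\cW$-algebras of a $\D$-bundle, and then compare them with $\delta_P^c$ and $\Delta_P^k$.

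\subsection{Introducing $\Winfi(P)$}
The elements of $\cF_P$ of charge zero and degree at most two in the generators form a Lie* algebra $\wh\gl(P)$. This is the Tate extension of $\gl(P)={\mathcal End}^*P$ by $\omega_X$ \cite[Sections 2.7 and 3.8]{BD2}, normalized so that $\cF_P$ has level one. We write $\Winfi^c(P)$ for its twisted chiral envelope at level $c$. Thus $\Winfi^c(\D^n)=\Winfi^c(\gl_n)$.

In the notation of Section \ref{lattices}, with $S=X^I$, let
\[
\fa=e\,\gl_\ell(\D(\cK_D))\,e,\qquad \fa^+=e\,\gl_\ell(\D(\wh\cO_D))\,e .
\]
The action of $\fa$ on $T$ lifts to an action on $F(T,L)$ of a central extension $\wh\fa$. We split it over $\fa^+$ by requiring $\fa^+$ to kill the vacuum. The factorization algebra of $\Winfi^c(P)$ consists of the level $c$ vacuum modules $U_c(\wh\fa)/U_c(\wh\fa)\fa^+$ \cite[Section 3.7]{BD2}.

\subsection{Comparison with $\delta_P$ and $\Delta_P$}

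\begin{thm}\label{comparison}
Let $P$ be a $\D$-bundle on $X$, let $c\in\C$, and let $k\geq1$ be an integer.
\begin{enumerate}
\item There is a natural isomorphism of chiral algebras $\Winfi^c(P)\cong\delta_P^c$.
\item The Pl\"ucker map induces an isomorphism $\Delta_P^k\cong(\cF_{P\ot\C^k})^{SL_k}$ of chiral algebras. The group $GL_k$ acts on the summand of index $a$ by the $a$th power of the determinant, so the summand of index zero is $\cW_k(P)$.
\item The image of $\delta_P^k\to\Delta_P^k$ is $\cW_k(P)$, and this chiral algebra is simple.
\end{enumerate}
\end{thm}

\begin{proof}
All the maps will be canonical, so we may work locally on $X$.

(1) A point $M$ of $\Gr_P^I$ is determined by its completion inside $P\ot_\cO\cK_D$. Hence $\fa$ acts on $\Gr_P^I$, and $1+\epsilon\xi$ takes $M$ to a point with lattice $(1+\epsilon\xi)L(M)$. The Pl\"ucker line is the annihilator of $L(M)\oplus L(M)^\perp$, so the action of $\wh\fa$ on $\cF^I_P$ restricts to a level one action on $\Det$. It follows that $\wh\fa$ acts at level $c$ on the level $c$ delta functions, and that $\fa^+$ kills the unit. We obtain maps from the vacuum modules to the delta functions over all $X^I$. They respect connections, diagonals and factorization because the action does. So they define a homomorphism $\Winfi^c(P)\to\delta_P^c$.

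Take $|I|=1$. The homomorphism sends the PBW filtration to the filtration by order. By Lemma \ref{lattice lemma}, its associated graded is the symmetric algebra of the map
\[
\fa/\fa^+\longrightarrow\Hom_{\rm cont}(L,T/L).
\]
This is a direct summand, cut out by left and right multiplication by $e$, of the same map for $\D^\ell$. So it suffices to treat $P=\D$. Let $t$ be the coordinate centered at the moving point. In degree $-w<0$, the source consists of the operators $t^{-w}p(t\partial_t)$ with $\deg p<w$, and the map records $p(0),\dots,p(w-1)$. This is bijective.

(2) Combining \eqref{plucker} with the traces $Rr_*\omega_Z\to\omega_{X^I}[|I|]$, we get maps $\Delta_P^{k,I}\to\cF^I_{P\ot\C^k}\ot\omega_{X^I}$ that respect factorization. The map $\Delta^k_P\to\cF_{P\ot\C^k}$ therefore respects brackets, and it remains to identify it as a map of $\cO_X$-modules.

By Lemma \ref{lattice lemma} and \eqref{trivial}, $\Gr_P^{\{1\}}$ is the product of $X$ with a union of Grassmannians $\operatorname{Gr}(d,A)$, where $A=t^{-b}\C[[t]]/t^b\C[[t]]$. Up to the constant factor in \eqref{fock}, $\Det^{-1}$ restricts to $\cO(1)$. By the Borel-Weil-Bott theorem $\cO(k)$ has no higher cohomology, and our map is the inclusion
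\[
\Gamma(\operatorname{Gr}(d,A),\cO(k))^*=\bS_{(k^d)}A\ \subset\ \Lambda(A\ot\C^k)=\bigoplus_\lambda \bS_\lambda A\ot\bS_{\lambda^T}\C^k .
\]
Here $\bS_\lambda$ is the Schur functor. The module $\bS_{\lambda^T}\C^k$ has an $SL_k$-invariant vector exactly when $\lambda=(k^d)$ for some $d$, and then it is $(\det\C^k)^d$. The constant factor in \eqref{fock} changes this exponent to the index $d-b$. Passing to the limit proves (2).

(3) A section of $\cO(k)$ on $\operatorname{Gr}(b,A)$ is determined by a jet of finite order at the unit. Dually, $\delta_P^k$ maps onto the summand of index zero.

Consider an open set with a coordinate on which $P=\D^n$, and now take $A=(t^{-b}\C[[t]]/t^b\C[[t]])^n$. By interpolation in $t\partial_t$, every endomorphism of $A$ is induced by an element of $\fa$ preserving both lattices. The fiber $\bigcup_b\bS_{(k^{nb})}A$ is therefore an irreducible $\wh\fa$-module. So on this open set $\cW_k(P)$ is the chiral algebra of a simple vertex algebra. Since $\cW_k(P)$ is $\cO_X$-flat, its quotient by a nonzero ideal is then supported on a finite set. The unit map from $\omega_X$ to such a $\D$-module is zero, so the quotient is zero.
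\end{proof}

The proof also shows that the fiber of $\cW_k(P)$ at $x$ is spanned by the lines $\det(L(M):L)^k$ for $M$ of index zero over $x$. These lines are the evaluations at the points $M$.

\section{$\cW_k$-symmetry and local systems}\label{global}
From now on $X$ is projective of genus $g\geq2$. We construct the theta map in Section \ref{theta}. In Section \ref{rank-level} we put the strange duality for vector bundles into the form we need. Sections \ref{higgs} and \ref{connections} pass from bundles to Higgs fields and from Higgs fields to connections. Section \ref{W-geometry} draws the consequences for $\cW$-geometry.

\subsection{The theta map}\label{theta}
Let $\cA$ be a chiral algebra. We write $\cA_y$ for the fiber of its left $\D$-module at $y$, and $\cA_\by=\bigotimes_{y\in\by}\cA_y$ for a nonempty finite set $\by\subset X$. A section $a$ of $\cA$ on a punctured neighborhood of $y$ acts on $\cA_y$ by its residue, $w\mapsto a\cdot w$. The space of coinvariants is
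\[
H_0(X,\cA)=\cA_\by\big/\,\Gamma(X\sm\by,\cA)\cdot\cA_\by ,
\]
and its dual is the space of conformal blocks. Write $\langle\ \rangle$ for the projection. We use three standard facts (\cite[Sections 4.4 and 4.8]{BD2}, \cite[Chapters 9 and 10]{FB}).
\begin{enumerate}
\item[(i)] Inserting vacuum vectors identifies the coinvariants for different $\by$.
\item[(ii)] For $w\in\cA_x$ we have $\langle a\cdot w\rangle=\Res_{y=x}\langle a(y)\ot w\rangle$.
\item[(iii)] If $\cA$ is a quotient of a twisted chiral envelope, it is enough to divide by sections of the generating Lie* algebra.
\end{enumerate}

We normalize de Rham cohomology by $\RG(X,V\ot\D)=R\Gamma(X,V)$. Let $Q$ be a $\D$-bundle, with modules $L\subset T$ at $\by$, and let $T_{\rm out}\subset T$ be its de Rham cohomology on $X\sm\by$. Then $\RG(X,Q)=[T_{\rm out}\to T/L]$, and $T_{\rm out}^\perp$ is the corresponding space for $Q^\circ$. By (iii), $H_0(X,\cF_Q)$ is the quotient of $F(T,L)$ by the action of $T_{\rm out}\oplus T_{\rm out}^\perp$. This gives the familiar formula
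\begin{equation}\label{fermion blocks}
H_0(X,\cF_Q)=\det\RG(X,Q)^{-1}.
\end{equation}
Explicitly, take $L'$ in \eqref{fock} with $L'\cap T_{\rm out}=0$, and put $J=T/(T_{\rm out}+L')$. Then $\RG(X,Q)=[L/L'\to J]$, and $\langle\ \rangle$ is induced by $\Lambda(L''/L')\to\Lambda J\to\det J$. If $M$ is a modification of $Q$ at $\by$ with $\chi(M)=0$, the restriction of $\langle\ \rangle$ to its Pl\"ucker line is the determinant of $L(M)/L'\to J$. This is the canonical element $\theta(M)\in\det\RG(X,M)^{-1}$, which is nonzero exactly when $\RG(X,M)=0$.

Fix $P$ and $k$, and write $\cW=\cW_k(P)$. If $(E,\nabla)$ is a rank $k$ local system on an open set of $X$, then $\cF_{P\ot E}$ is the twist of $\cF_{P\ot\C^k}$ by the flat frame bundle of $E$. Twisting does not affect invariants, so over this open set we have a homomorphism
\[
\iota_\nabla:\cW\longrightarrow\cF_{P\ot E}.
\]
Its fiber at $y$ is defined by any flat frame on the formal disc at $y$. All of this works in families. For local systems on the whole of $X$, passing to coinvariants and using \eqref{fermion blocks} gives
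\[
\vartheta:H_0(X,\cW)\longrightarrow\Gamma(\Loc_k,\Theta_P).
\]
Here $\Loc_k$ is the ordinary (underived) stack. The map $\vartheta$ takes evaluation at $M$ to the section $\theta_M:E\mapsto\theta(M\ot E)$.

\begin{thm}\label{duality}
If $\chi(P)=0$, then $\vartheta$ is an isomorphism for every $k\geq1$.
\end{thm}

We first reduce to induced $\D$-bundles. Choose an isomorphism $P\cong\D^n$ off a nonempty finite set $\by$. There is a bundle $V=\cO^{n-1}\oplus\cO(\sum_{y\in\by} a_yy)$ whose lattice at each $y\in\by$ has index zero relative to that of $P$. Then $\chi(V)=0$. By \eqref{change}, replacing $P$ with $V\ot\D$ tensors $\cW_\by$ and $\Theta_P$ by the same line, which is independent of $E$ because the indices vanish. The action of $\Gamma(X\sm\by,\cW)$ and the map $\vartheta$ are determined by the Clifford action, so they are unchanged.

We therefore assume that $P=V\ot\D$ with $\chi(V)=0$. Then $P\ot E=(V\ot E)\ot\D$ canonically. So $\cF_{P\ot E}$ and its coinvariants are defined for every vector bundle $E$, and only $\iota_\nabla$ depends on a connection.

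\subsection{Rank-level duality}\label{rank-level}
Let $G=GL_k$, with Lie algebra $\fg$. Let $\Bun$ be the smooth irreducible stack of bundles of rank $k$ and degree zero, and let $\Theta$ be the line bundle $\det R\Gamma(X,V\ot E)^{-1}$ on it. Although $\Bun$ is not quasi-compact for $k>1$, flat sheaves on it behave well.

\begin{lemma}\label{flat}
Let $S=\Spec R$ be smooth. Cohomology of flat quasi-coherent sheaves $\cG$ on $\Bun\times S$ commutes with filtered colimits, and $R\Gamma(\cG)\ot^L_RJ=R\Gamma(\cG\ot_RJ)$ for every $R$-module $J$.
\end{lemma}

\begin{proof}
The local cohomology of a flat sheaf along a closed subset of a smooth stack vanishes below the codimension. Only finitely many Harder-Narasimhan strata have codimension below a given bound. So each $H^q(\cG)$ can be computed on a quasi-compact open substack that does not depend on $\cG$. This proves the first claim, and the second for flat $J$. Any $J$ has a finite flat resolution.
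\end{proof}

A {\em weight of level $n$} is a sequence of integers $\mu=(\mu^1\geq\dots\geq\mu^k)$ with $\mu^1-\mu^k\leq n$. We write $|\mu|$ for its sum, and call it {\em small} if $\mu^k\geq0$ and $\mu^1\leq n$. Let $\bH_\mu$ be the irreducible integrable $\wh\gl_k$-module of level $n$ with top component $\bS_\mu\C^k$. For such weights $\bmu=(\mu_0,\dots,\mu_m)$ at distinct points $y_0,\dots,y_m$, put $E_\bmu=\bigotimes_i\bS_{\mu_i}(E_{y_i})$. We use the following known results.

\begin{enumerate}
\item[(A)] (\cite{Fr,Ha,NT}) The Fock space of $\C^k\ot\C^n((z))$ is $\bigoplus_\mu\bH_\mu\ot\bH'_\mu$, summed over weights of level $n$. Each $\bH'_\mu$ is an irreducible integrable $\wh\fsl_n$-module of level $k$. For small $\mu$, the top component of the summand is $\bS_\mu\C^k\ot\bS_{\mu^T}\C^n\subset\Lambda(z^{-1}\C^k\ot\C^n)$.

\item[(B)] Let $\mu,\nu$ be weights of level $n$. The group $H^p(G[[z]],\bH_\nu\ot(\bS_\mu\C^k)^*)$ is $\C$ if $p=0$ and $\mu=\nu$, and is zero otherwise \cite{GL}. For $p>0$ and all $d$, we have $H^p(G[[z]],\bH_\nu\ot\Sym^d\fg[[z]]^*)=0$ \cite[Theorem E]{FGT}. Here the cohomology of $G[[z]]$ is that of the pair $(\fg[[z]],\fg)$, and the dual is continuous.

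\item[(C)] (\cite[Theorem 3]{T}) On $\Bun_{SL_k}$, the tensor product of $E_\bmu^*$ with the line bundle of level $n$ has no higher cohomology.

\item[(D)] (\cite{Ou}) Let the $\mu_i$ be small. Let $V'$ be a rank $n$ bundle of degree divisible by $n$, with $k\chi(V')+\sum|\mu_i|=0$. Let $N$ be a rank $n$ bundle with determinant $\det V'$ and with flags of type $\mu_i^T$ at the $y_i$. Together with flags of type $\mu_i$ on $E\in\Bun$, these determine subspaces of the fibers $(N\ot E)_{y_i}$, spanned in adapted bases by the boxes of $\mu_i$. Allow simple poles in these directions to obtain a bundle $(N\ot E)_{\rm par}$. As $N$ varies, the sections $\theta((N\ot E)_{\rm par})$ span
\[
\Gamma\big(\Bun,\ \det R\Gamma(X,V'\ot E)^{-1}\ot E_\bmu^*\big),
\]
and this space is dual to the level $k$ theta functions on the moduli of the $N$. By \cite{Pa,LS}, its dimension is thus that of the $\wh\fsl_n$ conformal blocks of level $k$ with weights $\mu_i^T$.
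\end{enumerate}

Fix $x\in X$ and put $U=X\sm x$. Let $U^{(m)}$ be the smooth affine variety of $m$-tuples of distinct points of $U$, and write $\by=(y_0,\dots,y_m)$ with $y_0=x$. Let $\wh\Bun_\by$ parametrize points of $\Bun$ with frames on the formal discs at the $y_i$. Let $\bF_\by$ be the part of $(\cF_{P\ot\C^k})_\by$ of total charge zero. The frames identify this Fock space with that of $V\ot E$, so \eqref{fermion blocks} gives a map
\[
\sigma:\bF_\by\longrightarrow\Gamma(\wh\Bun_\by,\Theta).
\]
Regluing $E$ at the $y_i$ translates the subspace $T_{\rm out}$. Hence the projective action of the loop groups on $\bF_\by$ descends to $\Theta$, and $\sigma$ is equivariant for $m+1$ copies of $\wh\gl_k$ at level $n$.

The Lie algebra $\fs=\Gamma(X\sm\by,\fsl(V))$ acts on $\bF_\by$ through sections of $\cW$, and commutes with the copies of $\wh\gl_k$. Since $\operatorname{Pic}U$ is divisible, $V|_U$ is a line bundle tensored with $\C^n$, and $\fs\cong\fsl_n\ot\cO(X\sm\by)$. This algebra is perfect and preserves $T_{\rm out}$, so $\sigma$ kills $\fs\bF_\by$. By (A), after choosing coordinates,
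\begin{equation}\label{decomposition}
\bF_\by/\fs\bF_\by=\bigoplus_{\sum|\mu_i|=0}\bH_{\mu_0}\ot\dots\ot\bH_{\mu_m}\ot\bV_\bmu,
\end{equation}
where $\bV_\bmu$ is the space of $\fs$-coinvariants of $\bigotimes\bH'_{\mu_i}$. As $\by$ varies, the $\bV_\bmu$ form vector bundles of finite rank, compatibly with base change \cite{TUY}.

\begin{prop}\label{loop duality}
The map $\sigma$ induces a quasi-isomorphism $\bF_\by/\fs\bF_\by\to R\Gamma(\wh\Bun_\by,\Theta)$. The same holds for the family over any affine open $S\subset U^{(m)}$.
\end{prop}

\begin{proof}
Fix $\by$. By Lemma \ref{flat}, the group $G[[z]]^{m+1}$ and the root subgroups of the loop groups act algebraically on $H^q(\wh\Bun_\by,\Theta)$. So this module is smooth and integrable of level $n$. By complete reducibility for the affine and Heisenberg factors \cite[Theorem 10.7 and Lemma 9.13]{K}, it is a direct sum of modules $\bigotimes\bH_{\mu_i}$. Scalar automorphisms of $E$ act trivially on $\Theta$, so only $\bmu$ with $\sum|\mu_i|=0$ occur. For a representation $J$ of $G[[z]]^{m+1}$, with associated sheaf $J_E$ on $\Bun$, we have the descent spectral sequence
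\begin{equation}\label{descent}
H^p\big(G[[z]]^{m+1},H^q(\wh\Bun_\by,\Theta)\ot J\big)\ \Longrightarrow\ H^{p+q}(\Bun,\Theta\ot J_E).
\end{equation}
By the first part of (B), the multiplicity space of $\bigotimes\bH_{\mu_i}$ in degree $q$ is therefore $H^q(\Bun,\Theta\ot E_\bmu^*)$.

This space is a direct summand of the cohomology of the pullback along the tensor product map $\Bun_{SL_k}\times\Bun^0_{GL_1}\to\Bun$, which is a torsor under a finite group stack. The pullback is the external product of the bundle in (C) with a line bundle that comes from an ample one on the Jacobian. Hence the multiplicity space is zero for $q>0$.

For $q=0$ we must show that the map $\sigma_\bmu:\bV_\bmu\to\Gamma(\Bun,\Theta\ot E_\bmu^*)$ is bijective. Two operations leave this map unchanged. We may add a point with weight zero, by propagation of vacua. We may also modify $V$ at $y_i$, lowering its degree by an integer $a$. By \eqref{change} this only tensors the Fock space and $\Theta$ by $(\det E_{y_i})^a$ and a constant line, and relabels $\mu_i$ as $\mu_i+(a,\dots,a)$. We use the second operation to make all the weights small. We then add one point and modify there, with $0\leq a<n$, to make the degree divisible by $n$. We are now in the situation of (D), for the modified bundle $V'$.

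In the top component in (A), the product of two highest weight vectors is the wedge product over the boxes of $\mu$. It is thus the Pl\"ucker vector of the lattice of $(V'\ot E)_{\rm par}$ for the corresponding flags. Every $N$ in (D) is isomorphic to $V'$ on the affine curve $X\sm\by$, compatibly with determinants. So $N$, with its flags, is obtained from $V'$ by regluing with some $\gamma\in SL_n((z))^{m+1}$. Let $v\in\bigotimes\bH'_{\mu_i}$ be the highest weight vector. The description of $\langle\ \rangle$ on Pl\"ucker lines shows that $\sigma_\bmu(\gamma v)$ is $\theta((N\ot E)_{\rm par})$, up to a nonzero scalar. By (D), $\sigma_\bmu$ is a surjection between spaces of the same finite dimension.

Finally, consider the family over $S$. Both sides commute with derived base change, by \eqref{decomposition} and Lemma \ref{flat}. The algebraic closure of every residue field of $S$ is isomorphic to $\C$, so the case just treated applies at every geometric point. The cone of the map thus has zero derived fiber at every point of the noetherian scheme $S$, and so it is zero.
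\end{proof}

\subsection{Higgs fields}\label{higgs}
Let $\cB$ be the sheaf of algebras on $\Bun\times X$ whose spectrum over $(E,y)$ is the affine space of connections on $E$ over the formal disc at $y$. It is the jet algebra of the bundle of connections, so it is a left $\D$-module along $X$. It is filtered by polynomial degree. The associated graded $\cS=\bigoplus\cS^d$ is the jet algebra of Higgs fields:
\[
\cS^d=\Sym^d\cS^1,\qquad \cS^1\ot\omega_X={\mathcal End}(E)\ot\D .
\]
In a coordinate, $\cS^d_y$ is the sheaf associated to $\Sym^d\fg[[z]]^*$.

We write $\Gamma(U,-)$ and $\Gamma(U^{(m)},-)$ also for direct images to $\Bun$. Define filtered sheaves on $\Bun$ and a filtered map between them by
\[
\cC_1=\Gamma(U,\cB\ot\omega_X)\ot\cB_x\xrightarrow{\ \partial\ }\cC_0=\cB_x,\qquad
\partial(b\ot b')(\nabla)=\big(\Res_{y=x}b(j_y\nabla)\big)\,b'(\nabla),
\]
where $j_y\nabla$ is the jet of $\nabla$ at $y$. We call a sheaf $\cG$ on $\Bun$ {\em acyclic} if $\Theta\ot\cG$ has no higher cohomology, and put $\Gamma_\Theta(\cG)=\Gamma(\Bun,\Theta\ot\cG)$.

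\begin{corollary}\label{terms}
\mbox{}
\begin{enumerate}
\item The sheaves $\cS_x^{d_0}\ot\Gamma\big(U^{(m)},\Omega^p\ot(\cS^{d_1}\boxtimes\dots\boxtimes\cS^{d_m})\big)$ are acyclic.
\item The map $\sigma$ induces surjections
\[
\sigma_0:\cW_x\to\Gamma_\Theta(\cC_0),\qquad \sigma_1:\Gamma(U,\cW)\ot\cW_x\to\Gamma_\Theta(\cC_1).
\]
The kernel of $\sigma_0$ is $\Gamma(U,\fsl(V))\cdot\cW_x$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{flat} we may work over small affine open sets of $U^{(m)}$, on which we have coordinates. Part (1) then follows from the family version of \eqref{descent}, Proposition \ref{loop duality}, \eqref{decomposition} and the second part of (B).

A connection on a formal disc is the same as a frame up to the constant group $G$. So the spectrum of $\bigotimes\cB_{y_i}$ is $\wh\Bun_\by/G^{m+1}$. The reductive group $G^{m+1}$ commutes with $\fs$, and its invariants in $\bF_\by$ are $\cW_\by$. Taking invariants in Proposition \ref{loop duality} for $m=0$ and $m=1$ gives (2).
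\end{proof}

Let $\bT=R\Gamma(X,{\mathcal End}(E))[1]$ be the tangent complex of $\Bun$, and let $\cT$ be its cohomology sheaf in degree zero. The next lemma depends on the hypothesis $g\geq2$.

\begin{lemma}\label{very good}
The sheaves $\Sym^d\cT$ are torsion-free, and the derived symmetric power $\Sym^d\bT$ is $\Sym^d\cT\oplus(\Sym^{d-1}\cT)[1]$.
\end{lemma}

\begin{proof}
The scalar endomorphisms split off a summand $\cO[1]$ of $\bT$. The complement is locally a complex of vector bundles $A^{-1}\to A^0$, whose kernel at $E$ is the space of traceless endomorphisms. Its symmetric algebra is the Koszul complex of the equations defining $\Spec\Sym\cT$ in the total space of $(A^0)^*$.

For $j>0$, the locus where the kernel has dimension $j$ has codimension greater than $j$, because $\Bun_{PGL_k}$ is very good \cite[Proposition 2.1.2]{BD1}. Over this locus the fiber dimension of $\Spec\Sym\cT$ jumps by $j$. Hence $\Spec\Sym\cT$ is a complete intersection of the expected dimension, and each of its components dominates the base. So the Koszul complex is a resolution, and $\Sym\cT$ is torsion-free.
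\end{proof}

\begin{prop}\label{graded}
The sheaves $\Sym^d\cT$ are acyclic, and the following sequence is exact:
\[
\Gamma_\Theta(\gr_d\cC_1)\xrightarrow{\gr\partial}\Gamma_\Theta(\cS^d_x)\longrightarrow\Gamma_\Theta(\Sym^d\cT)\longrightarrow0 .
\]
\end{prop}

\noindent
The acyclicity is Teleman's theorem \cite[Appendix A]{HL}. We give the Cousin argument in full because we also need the exact sequence.

\begin{proof}
The de Rham direct image along $X^d$ of $(\cS^1)^{\boxtimes d}\ot\omega_{X^d}[d]$ is $\bT^{\ot d}$. Let $Z_m\subset X^d$ be the closed set of tuples with at most $m$ distinct entries other than $x$. Cohomology with supports in the $Z_m$ gives a finite filtration of $\bT^{\ot d}$, equivariant for the symmetric group $\mathfrak S_d$.

The difference $Z_m\sm Z_{m-1}$ is a disjoint union of copies of $U^{(m)}$. Since $\cS^1$ is flat, the $!$-restriction of our complex to one of them is the ordinary restriction of $(\cS^1)^{\boxtimes d}$ tensored with $\omega_{U^{(m)}}[m]$. Taking $\mathfrak S_d$-coinvariants, we obtain a filtration of $\Sym^d\bT$ with graded pieces
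\[
K_m=\Big(\bigoplus\cS_x^{d_0}\ot\Gamma\big(U^{(m)},\Omega^\bullet\ot(\cS^{d_1}\boxtimes\dots\boxtimes\cS^{d_m})\big)[2m]\Big)_{\mathfrak S_m}.
\]
The sum is over $d_0+\dots+d_m=d$ with $d_1,\dots,d_m\geq1$. The complex $K_m$ lies in degrees $[-2m,-m]$, and its terms are acyclic by Corollary \ref{terms}(1).

It follows that $\Theta\ot\Sym^d\bT$ has no hypercohomology in positive degrees. Its hypercohomology in degree zero is the cokernel of the map on $\Gamma_\Theta$ induced by the boundary from the top term of $K_1$ to $K_0=\cS^d_x$. The closure of each copy of $U$ in $Z_1$ is a copy of $X$, meeting $Z_0$ at $x$. So this boundary is the residue at $x$ followed by multiplication, which is $\gr\partial$. The one further summand of $\gr_d\cC_1$, with $d_1=0$, maps to zero by the residue theorem.

By Lemma \ref{very good}, $\Sym^d\cT$ is a summand of $\Sym^d\bT$, so it is acyclic for every $d$. The other summand $(\Sym^{d-1}\cT)[1]$ then contributes nothing in degree zero. The cokernel is therefore $\Gamma_\Theta(\Sym^d\cT)$.
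\end{proof}

\subsection{Connections}\label{connections}
The forgetful map $\pi:\Loc_k\to\Bun$ is affine, and $\Theta_P=\pi^*\Theta$. Put $\cR=\pi_*\cO$, so that $\Gamma(\Loc_k,\Theta_P)=\Gamma_\Theta(\cR)$. Restricting connections to the formal disc at $x$ gives a map $\rho:\cC_0\to\cR$. We have $\rho\partial=0$ by the residue theorem, and $\vartheta\langle w\rangle=\rho\sigma_0(w)$ for $w\in\cW_x$ by construction.

\begin{lemma}\label{loc}
The map $\rho$ is surjective, and for the quotient filtration $\gr\cR=\Sym\cT$. In particular $\Loc_k$ is reduced.
\end{lemma}

\begin{proof}
Over an affine chart of $\Bun$, choose a relative connection $\nabla_0$ on $E|_U$. By Serre duality, a connection $\nabla$ on the formal disc extends to $X$, necessarily uniquely, if and only if
\[
\Res_x\operatorname{tr}\big(\xi(\nabla-\nabla_0)\big)=0\quad\text{for all }\xi\in\Gamma(U,{\mathcal End}(E)).
\]
So $\rho$ is surjective. The symbols of these equations are the polar parts of the $\xi$, and the quotient of $\cS^1_x$ by them is $\cT$. We thus get a surjection $\Sym\cT\to\gr\cR$.

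For simple bundles, the trace identifies the Atiyah obstruction with the degree, which is zero. So over the dense open locus of simple bundles $\pi$ is a torsor under $\cT^*$, and the surjection is an isomorphism there. By Lemma \ref{very good} it is an isomorphism everywhere. Finally, $\cR$ is torsion-free and reduced over that locus, so it is reduced.
\end{proof}

We can now prove the duality.

\begin{proof}[Proof of Theorem \ref{duality}]
Write $F_d$ for the filtrations on $\cC_1$, $\cC_0$ and $\cR$. All graded pieces are acyclic, by Corollary \ref{terms}, Proposition \ref{graded} and Lemma \ref{loc}. So $\Gamma_\Theta$ commutes with passage to the associated graded. By Proposition \ref{graded} and induction on $d$, the sequence
\[
\Gamma_\Theta(F_d\cC_1)\to\Gamma_\Theta(F_d\cC_0)\to\Gamma_\Theta(F_d\cR)\to0
\]
is exact. A global section of any of the three twisted sheaves lies in some $F_d$ over a quasi-compact dense open substack. It then lies in $F_d$ everywhere, because the graded pieces are torsion-free. Taking the union over $d$, we obtain an exact sequence
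\begin{equation}\label{presentation}
\Gamma_\Theta(\cC_1)\xrightarrow{\ \partial\ }\Gamma_\Theta(\cC_0)\xrightarrow{\ \rho\ }\Gamma(\Loc_k,\Theta_P)\longrightarrow0 .
\end{equation}

We claim that for $a\in\Gamma(U,\cW)$ and $w\in\cW_x$,
\begin{equation}\label{ope}
\partial\sigma_1(a\ot w)=\sigma_0(a\cdot w).
\end{equation}
Locally on $\Bun$, both sides are sections on a smooth space of finite jets of connections. Every finite jet comes from a connection on a Zariski neighborhood of $x$. So it suffices to compare values at a bundle $E$ with such a connection $\nabla$. On that neighborhood $\iota_\nabla$ is a homomorphism of chiral algebras. Applying (ii) to $\cF_{P\ot E}$, we find
\[
\Res_{y=x}\big\langle(\iota_\nabla a)(y)\ot\iota_\nabla w\big\rangle
=\big\langle\iota_\nabla a\cdot\iota_\nabla w\big\rangle
=\big\langle\iota_\nabla(a\cdot w)\big\rangle .
\]
The outer terms are the two sides of \eqref{ope} at $(E,\nabla)$, which proves the claim.

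Since $\sigma_0$ is surjective, \eqref{presentation} shows that $\vartheta$ is surjective. Suppose that $\rho\sigma_0(w)=0$. By \eqref{presentation}, the surjectivity of $\sigma_1$ and \eqref{ope}, there are $a_i\in\Gamma(U,\cW)$ and $w_i\in\cW_x$ with
\[
w-\sum a_i\cdot w_i\ \in\ \ker\sigma_0=\Gamma(U,\fsl(V))\cdot\cW_x\ \subset\ \Gamma(U,\cW)\cdot\cW_x .
\]
Thus $\langle w\rangle=0$, and $\vartheta$ is injective.
\end{proof}

\subsection{$\cW$-geometry}\label{W-geometry}
We return to an arbitrary $P$ with $\chi(P)=0$. Let $\Gr_P^0(x)$ be the component of index zero in the fiber of $\Gr_P$ at $x$. By the residue theorem, the Tate extension splits over $\End_\D(P|_U)$. This Lie algebra therefore acts on sections of $\Det^{-k}$. The invariant sections are the level $k$ theta functions for $\D$-bundles, defined by uniformization as for vector bundles.

\begin{corollary}
The sections $\theta_M$, for $M\in\Gr_P^0(x)$, span $\Gamma(\Loc_k,\Theta_P)$, and they define an isomorphism
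\[
\Gamma(\Loc_k,\Theta_P)^*\ \cong\ \Gamma\big(\Gr^0_P(x),\Det^{-k}\big)^{\End_\D(P|_U)} .
\]
A coinvariant of $\cW_k(P)$ is zero if it is killed by the fermionic conformal block of every rank $k$ local system.
\end{corollary}

\begin{proof}
By Theorem \ref{comparison}, $\cW_x$ is spanned by evaluations, its dual is $\Gamma(\Gr^0_P(x),\Det^{-k})$, and $\cW$ is a quotient of $\Winfi^k(P)$. By (iii), the right side is thus $H_0(X,\cW)^*$. Now apply Theorem \ref{duality}. The last statement uses in addition that $\Loc_k$ is reduced.
\end{proof}

Take $P=\kappa\ot\D$ for a theta characteristic $\kappa$. By \cite{FKRW}, $\cW_k(P)$ is the chiral algebra of $\cW(\gl_k)$ at central charge $k$. This is the tensor product of a Heisenberg algebra and the nonlinear algebra $\cW_k$ at central charge $k-1$. Its conformal blocks on $X$ are therefore exactly the linear functionals on
\[
\Gamma\big(\Loc_k,\ \det R\Gamma(X,\kappa\ot E)^{-1}\big).
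\]
At this central charge, then, the geometry of $\D$-bundles proposed in \cite[Section 5.4]{BN} does govern the nonlinear algebra, and it is dual to the geometry of local systems. Our argument does not address other central charges, curves of genus less than two, or higher chiral homology.

\end{document}
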